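\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\I}{\mathbf{I}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\red}{\twoheadrightarrow}

\title{On Recursive Equations and Easy $\lambda$-Terms:\\ $\Theta\Omega_3$ Is Not Easy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed $\lambda$-term is easy if it can be equated with any closed term without making the $\lambda\beta$-calculus inconsistent. Several sufficient conditions for easiness are known. However, they leave undecided a long-standing test case, the fixed point $\Theta\Omega_3$ of $\Omega_3\equiv(\lambda x.xxx)(\lambda x.xxx)$. This paper settles that case in the negative. We give a closed term $M$ for which the equation $\Omega_3M=M$ is inconsistent, so that no fixed point of $\Omega_3$ is easy. We also determine the easy members of a two-parameter family of recursive terms, and exhibit a term that is easy in $\lambda\beta$ but not in $\lambda\beta\eta$.
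\end{abstract}

\section{Introduction}

A $\lambda$-term without a head normal form delivers no result, and such terms are commonly regarded as undefined. All of them can be identified without contradiction. Nevertheless, they may carry equational information. Let $\omega_3\equiv\lambda x.xxx$ and $\Omega_3\equiv\omega_3\omega_3$. Since $\Omega_3$ reduces to $\Omega_3\omega_3$, identifying $\Omega_3$ with the identity would identify $\omega_3$ with the identity as well, which is inconsistent.

Easy terms are undefined in a stronger sense: they can be consistently equated with \emph{every} closed term. Jacopini (1975) proved that $(\lambda x.xx)(\lambda x.xx)$ is easy. A proof by means of a confluent extension of $\beta$-reduction is due to Mitschke (see Barendregt 1984, Section 15.3), and a semantic proof to Baeten and Boerboom (1979). Jacopini and Venturini Zilli (1985) studied easy terms systematically. Intrigila (1991) showed that consistency with all closed normal forms does not imply easiness, and Berarducci (1996) proved that all mute terms are easy.

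Recursively defined terms have proved harder to handle. The standard example is $\Theta\Omega_3$, also written $Y_t\Omega_3$, where $\Theta$ is Turing's fixed point combinator. The question whether this term is easy goes back to Jacopini and Venturini Zilli (1985). Berarducci and Intrigila (1993, 1996) developed consistency criteria which apply to the equation $\Theta\Omega_3=M$ for large classes of terms $M$. Bertini (2005) enlarged the class of such terms by analysing the critical case in which the equation proves $M=\omega_3$, and recorded the general question as open. We know of no later solution.

Our approach has a parallel in process algebra. Zhang, Zhu and Zhang (2013) study recursion in a calculus where a process can be inconsistent, and organise the theory around the \emph{consistent solutions} of an equation. They prove that equivalent processes can be exchanged under recursion, and that a suitably guarded equation has at most one consistent solution. Together these facts have the following consequence. Suppose that consistent processes $M$ and $N$ satisfy
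\[
M=C(p,N)\qquad\text{and}\qquad N=C(q,M),
\]
where $C$ is suitably guarded. If $p$ and $q$ turn out to be equivalent, then $M$ and $N$ both solve $X=C(p,C(p,X))$, and hence coincide.

The $\lambda\beta$-calculus has no principle of unique solutions, but this particular consequence can be built into the definition of $M$ and $N$. We use it to produce an inconsistency. We arrange that the equation $\Omega_3M=M$ forces $M$ and $N$ to be different, and at the same time forces $p=q$. It follows that $\Theta\Omega_3$ is not easy.

We then show how narrow the obstruction is. Let $\omega_n\equiv\lambda x.x\cdots x$ with $n$ occurrences of $x$ in the body, let $\Omega_n\equiv\omega_n\omega_n$, and let $\Y$ be Curry's fixed point combinator. For $n\geq2$ and $k\geq1$, the term $\Y(\lambda z.\Omega_n^k(z))$ is easy if and only if $n$ is even or $k\geq2$. The positive half uses confluent extensions in the tradition of Mitschke and of Berarducci and Intrigila, and we claim no novelty for that technique.

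The paper has the following plan. Section~2 fixes notation and states the standard facts that we use. Section~3 constructs the inconsistent equation and answers the question. Section~4 provides a criterion for consistency. Section~5 applies it to obtain the classification and to separate easiness in $\lambda\beta$ from easiness in $\lambda\beta\eta$. Section~6 lists what remains open.

\section{Preliminaries}

\subsection{Terms, equations and easiness}

We follow Barendregt (1984). Syntactic identity up to renaming of bound variables is written $\equiv$, and $P\{Q/x\}$ denotes substitution. For a notion of reduction $r$, we write $\to_r$ for one step in any context and $\red_r$ for zero or more steps. We put
\[
\I\equiv\lambda x.x,\qquad
\Y\equiv\lambda f.(\lambda x.f(xx))(\lambda x.f(xx)).
\]
Two kinds of iteration are needed:
\[
PQ^{\sim0}\equiv P,\quad PQ^{\sim j+1}\equiv (PQ^{\sim j})Q;
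\qquad
P^0(Q)\equiv Q,\quad P^{j+1}(Q)\equiv P(P^j(Q)).
\]
For $n\geq2$, let $\omega_n\equiv\lambda x.xx^{\sim n-1}$ and $\Omega_n\equiv\omega_n\omega_n$. The only $\beta$-redex in $\Omega_n$ is the term itself, and
\begin{equation}\label{E:GROW}
\Omega_n\to_\beta\Omega_n\omega_n^{\sim n-2}.
\end{equation}
A \emph{fixed point} of a closed term $Z$ is a closed term $B$ with $ZB=_\beta B$. Both $\Y Z$ and $\Theta Z$ are fixed points of $Z$.

Let $e$ be an equation between closed terms. We write $e\vdash P=Q$ if $P=Q$ is the root of a finite proof tree whose leaves are $e$ or instances of reflexivity or of the $\beta$-axiom, and whose inner nodes are instances of symmetry, transitivity, or compatibility with application or abstraction.

\begin{definition}
The equation $e$ is \emph{inconsistent} if $e\vdash P=Q$ for all closed $P$ and $Q$, and \emph{consistent} otherwise. A closed term $B$ is \emph{easy} if $B=M$ is consistent for each closed $M$. Easiness in $\lambda\beta\eta$ is defined in the same way, with the $\eta$-axiom added.
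\end{definition}

\subsection{Standard facts}

The three results below are needed only in Sections~4 and~5.

\begin{proposition}[Barendregt 1984, Sections 8.3 and 16.1]\label{P:UNSOLVABLE}
A term is solvable iff it has a head normal form iff its head reduction terminates. The theory obtained by equating all closed unsolvable terms is consistent.
\end{proposition}

In particular, a closed solvable term is $\beta$-convertible to a closed abstraction. Moreover, by~(\ref{E:GROW}), every term convertible to one of the form $\Omega_nP$ is unsolvable.

\begin{proposition}[Church--Rosser]\label{P:CR}
The relation $\to_\beta$ is confluent.
\end{proposition}

\begin{proposition}[Hindley--Rosen; Barendregt 1984, Section 3.3]\label{P:HR}
Let $\to_1$ and $\to_2$ be confluent relations. Suppose that whenever $P\to_1P_1$ and $P\to_2P_2$, there exists $P_3$ such that $P_1\red_2P_3$ and either $P_2\to_1P_3$ or $P_2\equiv P_3$. Then the union of $\to_1$ and $\to_2$ is confluent.
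\end{proposition}

\section{Inconsistent solutions of equations}

This section proves that no fixed point of $\Omega_3$ is easy. We begin with the substitute for uniqueness of solutions announced in Section~1. The two equations of a mutual recursion are solved by one recursive function that exchanges its parameters at each call.

\begin{lemma}\label{L:EXCHANGE}
Let $C$ be a term whose free variables are among $a$ and $X$, and let $p$ and $q$ be closed terms. There exist closed terms $M$ and $N$ such that
\begin{enumerate}
\item[(1)] $M=_\beta C\{p/a,N/X\}$ and $N=_\beta C\{q/a,M/X\}$;
\item[(2)] $p=q\vdash M=N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take fresh variables $t$ and $b$, and set
\[
T\equiv\Y(\lambda tab.\,C\{tba/X\}),\qquad M\equiv Tpq,\qquad N\equiv Tqp.
\]
Then $Tab=_\beta C\{Tba/X\}$, which gives (1). For (2), the equation $p=q$ yields $Tpq=Tqq=Tqp$.
\end{proof}

Fix $n\geq2$ and a closed term $Z$. The case of main interest is $n=3$ and $Z\equiv\Omega_3$. Put
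\[
Q\equiv\lambda x_1\dots x_{3n-3}.\I,\qquad
P\equiv\lambda y_1\dots y_{n-1}.Q,\qquad
C\equiv\lambda x.\,x\,(aXPx)\,x^{\sim n-2}.
\]
For the rest of this section, $M$ and $N$ are the terms given by Lemma~\ref{L:EXCHANGE} for this $C$, with $p\equiv\omega_n$ and $q\equiv Z$. Thus
\begin{align}
M&=_\beta\lambda x.\,x\,(\omega_nNPx)\,x^{\sim n-2},\label{E:M}\\
N&=_\beta\lambda x.\,x\,(ZMPx)\,x^{\sim n-2}.\label{E:N}
\end{align}

The intuition is as follows. Both terms look like $\omega_n$ except in one argument, and each computes that argument by testing the other term. The test in $N$ is stuck when $Z$ is unsolvable. The equation $ZM=M$ releases it, because the head of $M$ is already known, and $N$ then becomes a term different from $\omega_n$. This difference lets the test in $M$ terminate, with the result that $M$ becomes $\omega_n$.

\begin{lemma}\label{L:COMPUTE}
The equation $ZM=M$ proves each of the following:
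\[
\text{\rm(1)}\ \ ZMP=Q;\qquad
\text{\rm(2)}\ \ \omega_nNP=\I;\qquad
\text{\rm(3)}\ \ M=\omega_n.
\]
\end{lemma}
\begin{proof}
\textbf{(1)} By the hypothesis and (\ref{E:M}),
\[
ZMP=MP=P\,(\omega_nNPP)\,P^{\sim n-2}.
\]
The leading $P$ has $n-1$ arguments, so this term equals $Q$.

\textbf{(2)} By item (1) and (\ref{E:N}), we have $N=\lambda x.\,x\,(Qx)\,x^{\sim n-2}$. Using this twice, we get
\begin{align*}
\omega_nNP&=N\,N\,N^{\sim n-2}\,P\\
&=N\,(QN)\,N^{\sim 2n-4}\,P\\
&=Q\,N\,(Q(QN))\,(QN)^{\sim n-2}\,N^{\sim 2n-4}\,P.
\end{align*}
The leading $Q$ has $1+1+(n-2)+(2n-4)+1=3n-3$ arguments, so this term equals $\I$.

\textbf{(3)} By item (2) and (\ref{E:M}), $M=\lambda x.\,x\,(\I x)\,x^{\sim n-2}=\omega_n$.
\end{proof}

The two tests have produced different answers. A contradiction follows as soon as the two parameters are identified.

\begin{lemma}\label{L:INCONSISTENT}
If $Z\omega_n=\omega_n\vdash Z=\omega_n$, then $ZM=M$ is inconsistent.
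\end{lemma}
\begin{proof}
We reason from $ZM=M$. By Lemma~\ref{L:COMPUTE}(3), we have $Z\omega_n=\omega_n$, and hence $Z=\omega_n$. Then $M=N$ by Lemma~\ref{L:EXCHANGE}(2). So, by Lemma~\ref{L:COMPUTE}(1) and (2),
\[
Q=ZMP=\omega_nNP=\I.
\]
Since $Q$ discards its first argument, it follows that $R=QR=QS=S$ for all closed $R$ and $S$.
\end{proof}

For $Z\equiv\Omega_3$ and $n=3$, the hypothesis of this lemma is immediate from $\Omega_3=_\beta\Omega_3\omega_3$. It holds for every odd $n$.

\begin{lemma}\label{L:ODD}
If $n\geq3$ is odd, then $\Omega_n\omega_n=\omega_n\vdash\Omega_n=\omega_n$.
\end{lemma}
\begin{proof}
For each $j\geq2$, the hypothesis gives
\[
\Omega_n\omega_n^{\sim j}=\omega_n\omega_n^{\sim j-1}\equiv\Omega_n\omega_n^{\sim j-2}.
\]
Since $n-2$ is odd, (\ref{E:GROW}) now yields $\Omega_n=\Omega_n\omega_n^{\sim n-2}=\Omega_n\omega_n=\omega_n$.
\end{proof}

We can now answer the question from Section~1.

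\begin{theorem}[Non-easiness]\label{T:MAIN}
For each odd $n\geq3$, there is a closed term $M$ such that $\Omega_nM=M$ is inconsistent. Consequently, no fixed point of $\Omega_n$ is easy. In particular, neither $\Theta\Omega_3$ nor $\Y\Omega_3$ is easy.
\end{theorem}
\begin{proof}
The first assertion follows from Lemmas~\ref{L:INCONSISTENT} and~\ref{L:ODD} with $Z\equiv\Omega_n$. If $B$ is a fixed point of $\Omega_n$, then $B=M$ proves $\Omega_nM=\Omega_nB=B=M$. Hence $B=M$ is inconsistent.
\end{proof}

\begin{remark}
Written out for $n=3$, the term that cannot be equated with $\Theta\Omega_3$ is
\[
M\equiv\Y\bigl(\lambda tabx.\,x\,(a\,(tba)\,(\lambda z_1\dots z_8.\I)\,x)\,x\bigr)\,\omega_3\,\Omega_3.
\]
\end{remark}

\section{Consistent solutions of equations}

This section provides the tool for the positive results. To equate a recursive term with a given abstraction $M$, we shall add reduction rules that make $M$ a solution of the recursive equation, together with rules that send the recursive term to $M$. The next definition lists conditions under which such rules are harmless.

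\begin{definition}[Tame system]\label{D:TAME}
Let $\delta$ be a set of rules, each of which is either
\begin{itemize}
\item a \emph{closed rule} $L\to R$, where $L$ is a closed application and $R$ is closed, or
\item a \emph{schema} $ZV\to Z$ or $ZV\to V$, where $Z$ is a fixed closed application and $V$ ranges over all abstractions, open or closed.
\end{itemize}
A \emph{$\delta$-redex} is an instance of a left-hand side. In an instance of a schema, the displayed occurrence of $V$ is its \emph{parameter}. A redex of a closed rule has no parameter. The set $\delta$ is \emph{tame} if the following conditions hold.

\smallskip\noindent\textbf{(T1)} Each $\delta$-redex belongs to only one rule, and any $\delta$-redex properly contained in it lies in its parameter.

\smallskip\noindent\textbf{(T2)} Let $L$ be a $\delta$-redex with contractum $R$. If $L\to_\beta L'$ by contracting a $\beta$-redex that does not lie in the parameter of $L$, then $L'\red_\delta R$.
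\end{definition}

Substitution preserves $\delta$-steps, since an instance of an abstraction is an abstraction. Also, a $\beta$-step or $\delta$-step inside an abstraction yields an abstraction, since all redexes are applications.

\begin{lemma}\label{L:DELTA}
If $\delta$ is tame, then $\to_\delta$ is confluent.
\end{lemma}
\begin{proof}
It suffices to join any two $\delta$-steps from the same term by at most one step on each side. If the two redex occurrences coincide, so do the results, by (T1). If they are disjoint, the steps commute. Otherwise, by (T1), the outer redex is some $ZV$, and the inner step turns $V$ into an abstraction $V'$. For the schema $ZV\to Z$, we have $ZV'\to_\delta Z$. For the schema $ZV\to V$, both $ZV'$ and $V$ reduce to $V'$ in one step.
\end{proof}

\begin{lemma}\label{L:CONFLUENT}
If $\delta$ is tame, then $\to_{\beta\delta}$ is confluent.
\end{lemma}
\begin{proof}
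By Proposition~\ref{P:CR} and Lemma~\ref{L:DELTA}, it remains to verify the last hypothesis of Proposition~\ref{P:HR}. Let $S\to_\beta S_1$ and $S\to_\delta S_2$. We seek $S_3$ such that $S_1\red_\delta S_3$ and $S_2$ reaches $S_3$ in at most one $\beta$-step. Disjoint steps commute. Three cases remain.

\medskip\noindent Case 1. The $\beta$-redex $(\lambda x.A)B$ properly contains the $\delta$-redex.

The $\delta$-redex is an application, so it lies in $A$ or in $B$. Let $S_3$ be obtained by contracting the corresponding $\beta$-redex of $S_2$. If $A\to_\delta A'$, then $A\{B/x\}\to_\delta A'\{B/x\}$. If $B\to_\delta B'$, then $A\{B/x\}\red_\delta A\{B'/x\}$. In both situations $S_1\red_\delta S_3$.

\medskip\noindent Case 2. The $\beta$-redex lies in the parameter of the $\delta$-redex $ZV$.

Then $V\to_\beta V'$ for an abstraction $V'$. Let $S_3$ be obtained by contracting $ZV'$ in $S_1$. For the schema $ZV\to Z$ we have $S_2\equiv S_3$, and for the schema $ZV\to V$ we have $S_2\to_\beta S_3$.

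\medskip\noindent Case 3. The $\beta$-redex is the $\delta$-redex itself, or lies in it but not in its parameter.

By (T2), $S_1\red_\delta S_2$. Take $S_3\equiv S_2$.
\end{proof}

We derive consistency by a descent on proof trees like the one that Zhang, Zhu and Zhang (2013) use for their inconsistency predicate.

\begin{lemma}\label{L:CONSISTENT}
Let $B$ and $M$ be closed. If they have a common $\beta\delta$-reduct for some tame $\delta$, then $B=M$ is consistent.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of equations whose two sides have no common $\beta\delta$-reduct. Consider a proof tree from $B=M$ with root in $\mathcal U$. No axiom belongs to $\mathcal U$, so the root is the conclusion of a rule. Symmetry and compatibility preserve the existence of a common reduct, and so does transitivity by Lemma~\ref{L:CONFLUENT}. Hence the tree has a proper subtree with root in $\mathcal U$. As proof trees are finite, no member of $\mathcal U$ is provable.

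The distinct terms $\lambda xy.x$ and $\lambda xy.y$ contain no application, and hence no redex. So the equation between them belongs to $\mathcal U$.
\end{proof}

\begin{theorem}\label{T:CRITERION}
Let $B$ be a closed unsolvable term. Suppose that for each closed abstraction $M$ there is a tame $\delta$ with $B\red_{\beta\delta}M$. Then $B$ is easy.
\end{theorem}
\begin{proof}
Let $M$ be closed. If $M$ is unsolvable, then $B=M$ is consistent by Proposition~\ref{P:UNSOLVABLE}. Otherwise we may replace $M$ by a convertible closed abstraction and apply Lemma~\ref{L:CONSISTENT}.
\end{proof}

\begin{remark}
The single closed rule $\Omega_3\to\omega_3$ is tame, because $\Omega_3\omega_3\to_\delta\omega_3\omega_3\to_\delta\omega_3$. Thus the equation $\Omega_3=\omega_3$, derived on the way to Theorem~\ref{T:MAIN}, is consistent by itself. The contradiction arises only when it is used under the recursion of Lemma~\ref{L:EXCHANGE}.
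\end{remark}

\section{Easiness of recursive terms}

\subsection{A classification}

For $n\geq2$ and $k\geq1$, put
\[
B_{n,k}\equiv\Y(\lambda z.\Omega_n^k(z))\qquad\text{and}\qquad D\equiv\lambda x.\Omega_n^k(xx).
\]
We suppress the dependence of $D$ on $n$ and $k$. We have
\[
B_{n,k}\red_\beta DD\to_\beta\Omega_n^k(DD),
\]
so $B_{n,k}$ is unsolvable. When $n$ is even, we let $\Omega_n$ act as the identity on abstractions.

\begin{lemma}\label{L:EVEN}
If $n$ is even, then $B_{n,k}$ is easy.
\end{lemma}
\begin{proof}
Given a closed abstraction $M$, let $\delta$ consist of
\[
\Omega_nV\to V,\qquad DD\to M.
\]
Then $B_{n,k}\red_{\beta\delta}M$. By Theorem~\ref{T:CRITERION}, it suffices to show that $\delta$ is tame.

\textbf{(T1)} The two left-hand sides have different function parts. The term $\Omega_n$ contains no $\delta$-redex. Neither does $D$, in which $\Omega_n$ is applied only to applications.

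\textbf{(T2)} The $\beta$-redexes to be considered are the occurrences of $\Omega_n$ and the term $DD$. For $j\geq2$,
\[
\Omega_n\omega_n^{\sim j}\to_\delta\omega_n\omega_n^{\sim j-1}\equiv\Omega_n\omega_n^{\sim j-2}.
\]
Since $n-2$ is even, a contraction~(\ref{E:GROW}) can be undone by $\delta$-steps, after which the original $\delta$-redex can be contracted. For $DD$, we have $\Omega_n^k(DD)\to_\delta\Omega_n^k(M)\red_\delta M$, since $M$ is an abstraction.
\end{proof}

When $k\geq2$, the first application of $\Omega_n$ need not return $M$. We let it return $\Omega_n$, which the remaining applications can tell apart from every abstraction.

\begin{lemma}\label{L:ITERATED}
If $k\geq2$, then $B_{n,k}$ is easy.
\end{lemma}
\begin{proof}
Given a closed abstraction $M$, let $\delta$ consist of
\[
\Omega_nV\to\Omega_n,\qquad \Omega_n^{k-1}(\Omega_n)\to M,\qquad DD\to M.
\]
Again it suffices to show that $\delta$ is tame.

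\textbf{(T1)} Since $k\geq2$, the second left-hand side applies $\Omega_n$ to an application. Hence the three rules have no common redex. No term $\Omega_n^j(\Omega_n)$ with $0\leq j<k-1$ is a $\delta$-redex. No term $\Omega_n^j(xx)$ is a $\delta$-redex, since it is open and its argument is not an abstraction. Finally, $\omega_n$ contains no $\delta$-redex. This covers all applications properly contained in a left-hand side outside its parameter.

\textbf{(T2)} Since $\Omega_n\omega_n^{\sim n-2}\red_\delta\Omega_n$, a contraction~(\ref{E:GROW}) can be undone as before. The only other $\beta$-redex to be considered is $DD$, and
\[
\Omega_n^k(DD)\to_\delta\Omega_n^{k-1}(\Omega_nM)\to_\delta\Omega_n^{k-1}(\Omega_n)\to_\delta M.\qedhere
\]
\end{proof}

\begin{theorem}[Classification]\label{T:CLASSIFICATION}
Let $n\geq2$ and $k\geq1$. Then $B_{n,k}$ is easy if and only if $n$ is even or $k\geq2$.
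\end{theorem}
\begin{proof}
Sufficiency is given by Lemmas~\ref{L:EVEN} and~\ref{L:ITERATED}. If $n$ is odd and $k=1$, then $B_{n,k}$ is a fixed point of $\Omega_n$, and Theorem~\ref{T:MAIN} applies.
\end{proof}

The terms $B_{3,1}$ and $B_{3,2}$ unfold to the same infinite term $\Omega_3(\Omega_3(\cdots))$, and only the second is easy. So the easiness of $\Y\Omega_3$ could not have been decided from its infinite unfolding alone.

\subsection{Extensionality}

The contrast between $k=1$ and $k=2$ has a further consequence. We exchange two parameters that are $\eta$-convertible but not $\beta$-convertible. The resulting recursion has period two in $\lambda\beta$ and period one in $\lambda\beta\eta$. Put
\begin{align*}
\omega'&\equiv\lambda x.xx(\lambda z.xz), & \Omega'&\equiv\omega'\omega',\\
G_1&\equiv\lambda xy.\Omega_3(yyx), & G_2&\equiv\lambda xy.\Omega'(yyx),\\
H_1&\equiv\lambda y.\Omega_3(yyG_1), & H_2&\equiv\lambda y.\Omega'(yyG_2).
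\end{align*}
Then $\Omega'\to_\beta\Omega'(\lambda z.\omega'z)$, and
\begin{equation}\label{E:CYCLE}
\begin{aligned}
G_1G_1G_2&\to_\beta H_1G_2\to_\beta\Omega_3(G_2G_2G_1),\\
G_2G_2G_1&\to_\beta H_2G_1\to_\beta\Omega'(G_1G_1G_2).
\end{aligned}
\end{equation}

\begin{theorem}\label{T:ETA}
The term $E\equiv G_1G_1G_2$ is easy in $\lambda\beta$, but not in $\lambda\beta\eta$.
\end{theorem}
\begin{proof}
In $\lambda\beta\eta$ we have $\omega'=\omega_3$, and hence $G_1=G_2$. Then $E=\Omega_3E$ by~(\ref{E:CYCLE}). So, for the term $M$ of Theorem~\ref{T:MAIN}, the equation $E=M$ proves $\Omega_3M=M$ in $\lambda\beta\eta$ and is inconsistent there.

For $\lambda\beta$, note that $E$ is unsolvable by~(\ref{E:CYCLE}). Given a closed abstraction $M$, let $\delta$ consist of
\[
\begin{array}{lll}
\Omega_3V\to\Omega_3,\qquad & G_1G_1G_2\to M,\qquad & H_1G_2\to M,\\
\Omega'V\to\Omega', & G_2G_2G_1\to\Omega', & H_2G_1\to\Omega',\\
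\Omega_3\Omega'\to M.
\end{array}
\]
Then $E\to_\delta M$. By Theorem~\ref{T:CRITERION}, it suffices to show that $\delta$ is tame.

\textbf{(T1)} No two rules have a common redex. The closed applications properly contained in a left-hand side, outside its parameter, are $\Omega_3$, $\Omega'$, $G_1G_1$ and $G_2G_2$. None is a $\delta$-redex. The open applications in those positions are not $\delta$-redexes either, because inside $G_i$ and $H_i$ the terms $\Omega_3$ and $\Omega'$ are applied only to applications.

\textbf{(T2)} Contracting an occurrence of $\Omega_3$ or $\Omega'$ appends an abstraction to it, and one $\delta$-step removes this abstraction. The other $\beta$-steps to be considered are the four in~(\ref{E:CYCLE}). The first step in each line leads to a $\delta$-redex with the same contractum. For the second steps, we have
\[
\Omega_3(G_2G_2G_1)\to_\delta\Omega_3\Omega'\to_\delta M
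\quad\text{and}\quad
\Omega'(G_1G_1G_2)\to_\delta\Omega'M\to_\delta\Omega'.\qedhere
\]
\end{proof}

\section{Conclusions and future work}

We have shown that $\Theta\Omega_3$ is not easy. The reason does not depend on the fixed point combinator: there is a closed term that cannot consistently be a solution of $X=\Omega_3X$. The proof uses a recursion with exchanged parameters to obtain one consequence of the uniqueness of guarded solutions inside the $\lambda\beta$-calculus. We have also classified the easy terms among the $B_{n,k}$, and shown that adding the $\eta$-axiom can destroy easiness.

Two questions are left open. Our counterexample differs from $\omega_3$ in the first argument of its head variable, and the proof of Lemma~\ref{L:COMPUTE}(2) depends on this choice. We do not know whether $\Theta\Omega_3=M$ is consistent for every closed $M$ of the form $\lambda x.xxU$. Moreover, our tame systems test whether an argument is an abstraction, and this test does not respect $\eta$-conversion. Theorem~\ref{T:MAIN} remains valid in $\lambda\beta\eta$, but we have proved the positive half of Theorem~\ref{T:CLASSIFICATION} only for $\lambda\beta$.

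\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}

\item Baeten, J. and Boerboom, B. (1979) $\Omega$ can be anything it shouldn't be. \emph{Indagationes Mathematicae} \textbf{41}, 111--120.

\item Barendregt, H.P. (1984) \emph{The Lambda Calculus: Its Syntax and Semantics}, revised edition. North-Holland.

\item Berarducci, A. (1996) Infinite $\lambda$-calculus and non-sensible models. In \emph{Logic and Algebra}, Lecture Notes in Pure and Applied Mathematics \textbf{180}, 339--377. Marcel Dekker.

\item Berarducci, A. and Intrigila, B. (1993) Some new results on easy lambda-terms. \emph{Theoretical Computer Science} \textbf{121}, 71--88.

\item Berarducci, A. and Intrigila, B. (1996) Church--Rosser $\lambda$-theories, infinite $\lambda$-terms and consistency problems. In \emph{Logic: from Foundations to Applications}, 33--58. Oxford University Press.

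\item Bertini, Y. (2005) \emph{Une notion d'ind\'efini en $\lambda$-calcul}. Ph.D. thesis, Universit\'e de Savoie.

\item Intrigila, B. (1991) A problem on easy terms in $\lambda$-calculus. \emph{Fundamenta Informaticae} \textbf{15}, 99--106.

\item Jacopini, G. (1975) A condition for identifying two elements of whatever model of combinatory logic. In \emph{$\lambda$-Calculus and Computer Science Theory}, LNCS \textbf{37}, 213--219. Springer-Verlag.

\item Jacopini, G. and Venturini Zilli, M. (1985) Easy terms in the lambda calculus. \emph{Fundamenta Informaticae} \textbf{8}, 225--233.

\item Zhang, Y., Zhu, Z. and Zhang, J. (2013) On recursive operations over Logic LTS. arXiv:1301.3350.

\end{list}
\end{document}
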